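\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}

\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\F{\mathbb{F}}
\def\C{\mathfrak{C}}
\def\G{\Gamma}
\def\<{\langle}
\def\>{\rangle}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alt}{Alt}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Three-Relator Presentations of Direct Products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Every direct product $P$ of finitely many finitely presented simple vigorous
groups has a presentation with two generators and $d(H_2(P,\Z))+3$ relators,
one more than the homological lower bound. For groups $G$ in this class, this
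determines to within one the number of relators that $G^n$ needs. If $G$ is a
Brin--Thompson group, three relators suffice for all $n$. The same construction
shows that if $G$ is any finitely presented group with
$H_1(G,\Z)=H_2(G,\Z)=0$, then infinitely many of the powers $G^n$ have finite
index in a group with two generators and three relators.
\end{abstract}

\maketitle

\section{Introduction}

Write $d(\G)$ for the least number of generators of a group $\G$, write
$\rho(\G)$ for the least number of relators in a finite presentation of $\G$,
and abbreviate $H_i(\G,\Z)$ to $H_i\G$. If a perfect group $\G$ has a
presentation with $g$ generators and $r$ relators, then $H_2\G$ is a quotient
of $\Z^{r-g}$. So if $\G$ is perfect and non-trivial,
\begin{equation}\label{e:lower}
\rho(\G)\ \ge\ d(H_2\G)+2.
\end{equation}
For the $n$-th direct power of a perfect group $G$, the right-hand side is
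$n\,d(H_2G)+2$, whereas the standard presentation of $G^n$ has quadratically
many relators.

Bridson \cite{Br} showed that most of those relators can be saved. He proved
that $\rho(G^n)$ grows linearly if $H_2G\ne0$ and is $O(\log n)^3$ if
$H_2G=0$. The second bound improves to $O(\log n)$ when some element of $G$ has
infinite order in each non-trivial quotient. In that case $d(G^n)$ is bounded,
and his paper leaves open whether $\rho(G^n)$ need grow at all.

We shall prove that for a large class of infinite simple groups the estimate
\eqref{e:lower} is correct to within one, for every $n$. Following Bleak,
Elliott and Hyde \cite{BEH}, call a group of homeomorphisms of the Cantor set
\emph{vigorous} if, whenever $U$ and $U'$ are non-empty proper clopen subsets
of a clopen set $Z$, some element supported in $Z$ maps $U$ into $U'$. The
simple vigorous groups include Thompson's group $V$, the commutator subgroups
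of the Higman--Thompson groups, the Brin--Thompson groups $sV$ and their
twisted versions, R\"over's group, and many of Nekrashevych's simple groups of
dynamical origin.

\begin{theorem}\label{t:main}
Let $P=G_1\times\dots\times G_n$, where $n\ge1$ and each $G_i$ is a finitely
presented simple vigorous group. Then $P$ has a presentation with two
generators and $d(H_2P)+3$ relators.

In particular, if $G$ is finitely presented, simple and vigorous, then for all
$n\ge1$
$$
n\,d(H_2G)+2\ \le\ \rho(G^n)\ \le\ n\,d(H_2G)+3,
$$
and if $H_2G=0$ then every $G^n$ has a presentation with two generators and
three relators.
\end{theorem}

The bound is uniform in the factors as well as in $n$. For $n=1$ it is an
analogue of the theorem of Guralnick, Kantor, Kassabov and Lubotzky
\cite{GKKL1,GKKL2} that non-abelian finite simple groups, with the possible
exception of ${}^2G_2(q)$, have presentations of bounded size. Finitely
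generated simple vigorous groups are known to be $2$-generated \cite{BEH}, and
there are sharper results on generation in \cite{BDHH}. Much less is known
about relators. Bleak and Quick \cite{BQ} presented $V$ with two generators and
seven relators. Quick \cite{Qu} presented $sV$ with two generators and
$2s^2+3s+13$ relators, and asked whether a bound linear in $s$ is possible.
Theorem \ref{t:main} shows that three relators are enough. It also shows that
each hyperbolic group lies in a simple group with two generators and three
relators (Corollary \ref{c:embed}).

Our construction applies to all the groups in Bridson's second case, finite
groups included, if one allows a finite extension.

\begin{theorem}\label{t:virtual}
Let $G$ be a finitely presented group with $H_1G=H_2G=0$. For infinitely many
$n$, the group $G^n$ has finite index in a group with two generators and three
relators.
\end{theorem}

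In both theorems, two relators are used to build a large alternating group. The
third is a long product of relations, which have been conjugated so as to
involve disjoint sets of points. One then shows that this single relator forces
each of its factors to be central.

We do not decide whether the last relator can be saved.

\begin{problem}\label{p:two}
Is equality attained in \eqref{e:lower} by all the groups $P$ of Theorem
\ref{t:main}?
\end{problem}

Bridson's interest in $\rho(G^n)$ came partly from the Relation Gap Problem,
which has since been solved using groups that are not perfect \cite{BBMN}. His
question of whether $\rho(G^n)$ can decrease with $n$ is not settled here; see
Remark \ref{r:monotone} for its connection with Problem \ref{p:two}.

\section{Proofs}

Actions are on the right, and $g^h=h^{-1}gh$. We use two standard facts about
central extensions: the kernel of a perfect central extension of $\G$ is a
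quotient of $H_2\G$, and $H_2\Alt(N)=\Z/2$ for $N\ge8$. We also use
Carmichael's presentation \cite[\S6.3]{CM},
\begin{equation}\label{e:carm}
\Alt(p+2)\cong\<z_1,\dots,z_p\mid z_i^3,\ (z_iz_j)^2\ \ (i\ne j)\>.
\end{equation}

\subsection*{A finite group with two relators}
The idea of shortening \eqref{e:carm} by letting an affine group permute the
generators comes from \cite{GKKL2}. We combine it with the device of equating
two powers, as Campbell and Robertson did for ${\rm SL}(2,p)$ in \cite{CR}.

\begin{lemma}\label{l:base}
Let $\ell$ be a positive integer prime to $6$, let $p\equiv-1\pmod{12\ell}$ be
a prime, let $k=(p-1)/2$, and let $\Omega$ be a set with $p+2$ elements. There
is a finite group $Q$, with a presentation on two generators $a,b$ and two
relators, and an epimorphism $\pi:Q\to\Sym(\Omega)$ with the following
properties. Here $D=\ker\pi$, and $A$ is the last term of the derived series
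of $Q$.
\begin{enumerate}
\item $H_1Q$ is cyclic of order $4k\ell$, and $a$ has trivial image in it.
\item $\pi(A)=\Alt(\Omega)$ and $[A,D]=1$. Every subgroup of $D$ can be
generated by four elements.
\item The orbits of $\pi(ab^{2\ell})$ have sizes $1$, $k$ and $k+2$.
\item The order of $Q/A$ is prime to $k+2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $k\equiv-1\pmod{6\ell}$, the integer $e=k\ell$ is prime to $6$, the
integer $p-1$ is prime to $3\ell$, and $k+2$ is prime to $4ep$. Let $r$ be a
primitive root modulo $p$. Choose a positive multiple $s$ of $k+2$ with
$sr\equiv s+1\pmod p$, and define
$$
Q=\<a,b\mid b^{-3}a^sb^3=a^{s+1},\ (b^ea)^4=a^p\>.
$$
Item (1) is immediate.

Take $\Omega=\F_p\sqcup\{*,*'\}$ and let $r_0$ be the cube root of $r$ in
$\F_p$. Let $\pi(a)$ be the translation $t\mapsto t+1$, and let $\pi(b)$ be the
product of the commuting permutations $t\mapsto r_0t$ and $(0,*,*')$. The first
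relation holds by the choice of $s$. The permutation $\pi(b^ea)$ is the product
of $(0,*,*')^e$ and the involution $t\mapsto1-t$, so its square is the double
transposition $(0,*,*')^e(1,*,*')^e$. Thus the second relation holds too. The
image of $\pi$ contains all the $3$-cycles $(t,*,*')$ and the odd permutation
$\pi(b)$, so $\pi$ is onto.

The element $\lambda=r_0^{2\ell}$ has order $k$. So $t\mapsto\lambda(t+1)$ has
two $k$-cycles in $\F_p$ and one fixed point, which is not $0$. Multiplying by
$(0,*,*')^{2\ell}$ inserts $*$ and $*'$ into the cycle through $0$. This
proves (3).

In $Q$, the element $a^p$ commutes with $a$ and $b^ea$, hence with $b^e$. But
$b^{3e}$ conjugates $a^{ps^e}$ to $a^{p(s+1)^e}$, so $a$ has finite order. As
$a^s$ and $a^{s+1}$ have the same order, the order of $a$ is prime to $s(s+1)$,
and $b^3$ normalises $\<a\>$. Both $b^3$ and $b^e$ normalise $\<a^p\>$, which
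is therefore normal in $Q$. Modulo $\<a^p\>$ we have $a^{b^3}=a^r$, so $b^{6k}$
becomes central.

The map $\pi$ factors through $\bar Q=Q/\<a^p,b^{6k}\>$. In $\bar Q$ put
$z=b^{4e}$ and $\iota=b^{3e}$. Then $z^3=\iota^2=1$ and $b^e=z\iota$, and
$\iota$ inverts $a$. Hence $\iota a$ is an involution, and the second relation
reads $(zz^a)^2=1$. The metacyclic group $\<a,b^3\>$ permutes the elements
$z_t=z^{a^t}$ by affine maps of $t\in\F_p$, and this action is $2$-transitive.
So the $z_t$ satisfy the relations \eqref{e:carm}. Since
$\bar Q=\<a,b^3,z\>$, they generate a normal subgroup $\bar A$ with metacyclic
quotient, and $\pi$ maps $\bar A$ isomorphically to $\Alt(\Omega)$.

In particular $\bar Q$ is finite. So $Q/\<a^p\>$ has centre of finite index and
finite abelianisation, and by Schur's theorem it is finite. Thus $Q$ is finite,
and the image of $A$ in $\bar Q$ is $\bar A$.

The image of $D$ in $\bar Q$ embeds in $\bar Q/\bar A$. It follows that $D$ has
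a series of length four, with cyclic factors, whose terms are normal in $Q$.
The perfect group $A$ acts trivially on each factor. The automorphisms that do
so form a nilpotent group, so $A$ centralises $D$. This proves (2).

Finally, $b^{4e}\in A\<a^p,b^{6k}\>$ because $z\in\bar A$. So $b^{4e}$ is
central in $Q/A\<a^p\>$, and $\<a\>$ has normal image in that group, of index
dividing $4e$. Hence $|Q/A|$ divides $4e\,|\<a\>|$, which is prime to $k+2$.
\end{proof}

By (2), $A$ is a perfect central extension of $\Alt(\Omega)$, so
$|A\cap D|\le2$. For $J\subseteq\Omega$ let $Q_J=\pi^{-1}\Sym(J)$. If
$|J|\ge5$, let $A_J$ be the commutator subgroup of $A\cap Q_J$. Then $A_J$ is
perfect, $A\cap Q_J=A_J(A\cap D)$, and $A_\Omega=A$. We shall use two
observations.
\begin{enumerate}
\item[(A1)] \emph{A subgroup of $A$ whose image contains $\Alt(J)$ contains
$A_J$.} Indeed it contains each element of $A\cap Q_J$ up to a central factor.
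\item[(A2)] \emph{If $I\cap J=\emptyset$, then $Q_I$ centralises $A_J$.}
Indeed, for $q\in Q_I$ the map $g\mapsto[g,q]$ is a homomorphism from the
perfect group $A_J$ to the abelian group $A\cap D$.
\end{enumerate}

\subsection*{The third relator}
We write $\Sym(\N)$ for the group of finitely supported permutations of
$\N=\{1,2,\dots\}$.

\begin{definition}\label{d:system}
A \emph{pairwise system} is a group $\Pi$ containing $\Sym(\N)$, together with
elements $\zeta,x_1,x_2,\dots$ such that $\zeta^g=\zeta$ and $x_i^g=x_{ig}$ for
all $g\in\Sym(\N)$, and such that the groups
$\Pi_N=\<\zeta,x_1,\dots,x_N\>$ satisfy the following conditions.
\begin{enumerate}
\item[(S1)] The orders $\ell$ of $\zeta$ and $m$ of $x_1$ are finite, coprime,
and prime to $6$.
\item[(S2)] $\Pi_3$ is finitely presented, contains $\Sym(3)$, and is normally
generated by $(1,2,3)$.
\item[(S3)] For each $N\ge2$, the group $\Pi_N$ is defined by those of its
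relations that involve only $\zeta$ and at most two of the $x_i$.
\end{enumerate}
\end{definition}

The next result is the heart of the paper. As in \cite{Br}, we aim only to make
relators central, and leave it to the Schur multiplier to dispose of them.

\begin{proposition}\label{p:three}
Given a pairwise system, there are infinitely many $N$ such that some perfect
central extension of $\Pi_N$ has a presentation with two generators and three
relators.
\end{proposition}

\begin{proof}
Put $\sigma=(1,2)$ and $\tau=(1,2,3)$. By (S2) there is a finite presentation
$$\Pi_3=\<x_1,\zeta,\sigma,\tau\mid R_0\>$$
and a finite set $E$ of words, including the empty word, with the following
property: for each generator $\xi$, the set $R_0$ contains a word
$\xi v_\xi^{-1}$ in which $v_\xi$ is a product of conjugates $(\tau^{\pm1})^h$
with $h\in E$. Put $t=2|E|(|R_0|+4)+1$.

By Dirichlet's theorem there are infinitely many primes
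$p\equiv-1\pmod{12\ell m}$ with $k=(p-1)/2\ge3t$. Fix one, put $N=p+2$, and
take $Q$ from Lemma \ref{l:base}. Note that $m$ is prime to $k(k+2)$. Let
$u=ab^{2\ell}$, and let $O$ and $O'$ be the orbits of $\pi(u)$ of sizes $k$ and
$k+2$. Identify $\Omega$ with $\{1,\dots,N\}$ so that $\pi(u)$ fixes $1$ and
$2,3\in O$. Put $I=\{1,2,3\}$.

The permutation $\pi(u)^k$ is a $(k+2)$-cycle on $O'$. By Lemma
\ref{l:base}(4), and because $|A\cap D|\le2$, the element
$$\gamma=u^{2k|Q/A|}$$
lies in $A_{O'}$, and $\pi(\gamma)$ is again a $(k+2)$-cycle.

\smallskip
\emph{Step 1: a two-relator group that maps onto $\Pi_N$.}
Adjoin a root of $u$ to $Q$:
$$L=\<Q,y\mid y^m=u\>.$$
The new relation allows us to eliminate $a=y^mb^{-2\ell}$, so $L$ has a
presentation with two generators and two relators. Its abelianisation is cyclic
of order $4k\ell m$, since $m$ is prime to $4k\ell$.

Let $\chi:Q\to\Z/\ell$ send $a$ to $0$ and $b$ to $1$, and choose $c$ with
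$cm\equiv1\pmod{k(k+2)}$. As $\chi(u)=0$ and $\pi(u)$ commutes with $x_1$,
there is a homomorphism $\phi:L\to\Pi_N$ with
$$
\phi(q)=\pi(q)\zeta^{\chi(q)}\quad(q\in Q),\qquad \phi(y)=x_1\pi(u)^c.
$$
(The group $\Pi_N$ contains $\Sym(\Omega)$, because it contains $\sigma$ and is
normalised by $\Sym(\Omega)$.) Put $x=yu^{-c}$. Then $L=\<Q,x\>$, the element
$x$ commutes with $u$, and $\phi(x)=x_1$.

Since $\ell$ is odd, $(\pi,\chi):Q\to\Sym(\Omega)\times\Z/\ell$ is onto. Choose
preimages $\tilde\sigma$ of $(\sigma,0)$, $\tilde\tau\in A$ of $(\tau,0)$, and
$\tilde\zeta$ of $({\rm id},1)$. Choose generators $d_1,\dots,d_4$ for the
kernel of $(\pi,\chi)$. All of these elements lie in
$$H=\<x,Q_I\>,$$
and $\phi(H)=\Pi_3$. We regard the words in $R_0$ and $E$ as elements of $H$ by
evaluating them at $x,\tilde\zeta,\tilde\sigma,\tilde\tau$, and we put
$R=R_0\cup\{d_1,\dots,d_4\}\subseteq H\cap\ker\phi$.

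\smallskip
\emph{Step 2: the relator.}
We have $Q=AQ_I$, and $x$ generates the quotient $\Z/m$ of $H_1L$ by $H_1Q$. So
there is $q\in Q_I$ such that $xq$ generates $H_1L$. By (S2) there is an
element $v$ in the normal closure of $\tilde\tau$ in $H$ with $\phi(xqv)=1$.

Make a list $w_1,\dots,w_t$ of elements of $H\cap\ker\phi$ as follows. For each
$h\in E$ and each of the $|R_0|+4$ relators $r\in R$, write down $hrh^{-1}$
followed immediately by its inverse. End with $w_t=xqv$. Thus
\begin{equation}\label{e:cancel}
w_1w_2\cdots w_t=xqv.
\end{equation}
Since $k\ge3t$, there are $g_1,\dots,g_t\in A_{O\cup\{1\}}$ such that the sets
$I_j=I\pi(g_j)$ are pairwise disjoint. Choose also $g\in A_{O\cup O'}$ with
$\pi(g)=(o,o')(o_1,o_2)$, where $o,o_1,o_2\in O$ are distinct and $o'\in O'$.
Define
$$
W=x^gx^{-1}\,w_1^{g_1}w_2^{g_2}\cdots w_t^{g_t},
\qquad \G=L/\<\!\<W\>\!\>.
$$
The group $\G$ has two generators and three relators. Since $\pi(g)$ fixes $1$,
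we have $\phi(W)=1$, so $\phi$ induces an epimorphism $\G\to\Pi_N$. From now on
we calculate in $\G$.

\smallskip
\emph{Step 3: $x$ centralises $A_{O\cup O'}$.}
The element $\gamma$ is a power of $u$, so it commutes with $x$. By (A2) it
commutes with $Q_I$ and with each $g_j$. It therefore commutes with every
factor of $W$ except possibly the first, and as $W=1$ it commutes with $x^g$
too.

So $x$ is centralised by $u$, $\gamma$ and $\gamma'=g\gamma g^{-1}$. The cycle
$\pi(\gamma')$ is obtained from $\pi(\gamma)$ by replacing $o'$ with $o$. Hence
$\pi(\gamma^{-1}\gamma')$ is a $3$-cycle on $o$ and two consecutive points of
$\pi(\gamma)$. Its conjugates under $\pi(\gamma)$ generate
$\Alt(O'\cup\{o\})$, and the conjugates of this group under $\pi(u)$ generate
$\Alt(O\cup O')$. By (A1), $x$ centralises $A_{O\cup O'}$.

In particular $x^g=x$, so
\begin{equation}\label{e:tail}
w_1^{g_1}w_2^{g_2}\cdots w_t^{g_t}=1.
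\end{equation}

\emph{Step 4: each $w_j$ centralises $A$.}
By Step 3 and (A2), $H$ centralises $A_{\Omega\smallsetminus I}$. So
$w_j^{g_j}$ centralises $A_{\Omega\smallsetminus I_j}$. For $i\ne j$ the set
$I_i$ is disjoint from $I_j\cup O'$, so $w_i^{g_i}$ centralises
$A_{I_j\cup O'}$. By \eqref{e:tail}, $w_j^{g_j}$ does as well. The groups
$A_{\Omega\smallsetminus I_j}$ and $A_{I_j\cup O'}$ generate $A$, by (A1).
Hence $w_j^{g_j}$ centralises $A$, and so does $w_j$.

\smallskip
\emph{Step 5: $\G$ is perfect and $R$ is central.}
Let $M\le\G$ be generated by the subgroups $A^h$ with $h\in E$. By Step 4,
every element of $R$ centralises $M$. The group $\G$ is generated by $A\le M$
together with $x,\tilde\zeta,\tilde\sigma,d_1,\dots,d_4$. By the choice of
$R_0$ and $E$, each of these seven elements is the product of an element of $R$
and an element of $M$. So $M$ is normal in $\G$.

In $\G/M$ the elements $g$, $g_j$ and $v$ are trivial, and \eqref{e:cancel}
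turns the relation $W=1$ into $xq=1$. Thus $\G/M$ is a quotient of the soluble
group $Q/A$. It is also perfect, because $xq$ generates $H_1L$. Therefore
$\G=M$. It follows that $R$ is central, and that $\G$ is generated by perfect
subgroups.

\smallskip
\emph{Step 6: $\G/\<R\>\cong\Pi_N$.}
In $\Delta=\G/\<R\>$ the $d_i$ are trivial, so $Q\to\Delta$ factors through
$\Sym(\Omega)\times\Z/\ell$. The relations $R_0$ show that $x$ commutes with
$(2,3)$ in $\Delta$. With Step 3, this shows that $x$ commutes with the
stabiliser of $1$ in $\Sym(\Omega)$. So its conjugates under $\Sym(\Omega)$ can
be labelled equivariantly as $\bar x_1=x,\bar x_2,\dots,\bar x_N$.

Every relation among $\zeta,x_1,x_2$ holds for $\tilde\zeta,\bar x_1,\bar x_2$,
again by $R_0$. Conjugating, we get the same statement for any two indices. By
(S3) there is a homomorphism $\Pi_N\to\Delta$ with $\zeta\mapsto\tilde\zeta$
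and $x_i\mapsto\bar x_i$. It is a section of the map induced by $\phi$. Its
image is normalised by $\Sym(\Omega)$ and, by $R_0$, contains $\sigma$. So it
is onto, and $\Delta\cong\Pi_N$.
\end{proof}

\subsection*{Products of vigorous groups}
Let $P=G_1\times\dots\times G_n$ be as in Theorem \ref{t:main}. We shall
construct a pairwise system in which every $\Pi_N$ is isomorphic to $P$.

Let $G_i$ act vigorously on the Cantor set $\C_i$, so that $P$ acts on
$X=\C_1\sqcup\dots\sqcup\C_n$. A \emph{local map} is a homeomorphism between
clopen subsets of $X$ that agrees near each point with an element of $P$. We
write $U\sim U'$ if there is a local map from $U$ onto $U'$. The local maps
from $X$ onto $X$ form a group $F$, the product of the full groups of the
$G_i$. We write $F_U$ and $P_U$ for the subgroups of $F$ and $P$ consisting of
the elements supported in $U$. A clopen set is \emph{thick} if it meets every
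$\C_i$.

We need three results of \cite{BEH} (see \S1.3 and Lemmas 4.4 and 4.5 there).
They are proved for one factor, and pass at once to products.
\begin{enumerate}
\item[(V1)] $P=[F,F]$.
\item[(V2)] $F$ is generated by the subgroups $F_U$ for which $U$ and
$X\smallsetminus U$ are thick.
\item[(V3)] If $U$ and $U'$ are clopen and $U\cap U'$ is thick, then
$P_{U\cup U'}=\<P_U,P_{U'}\>$.
\end{enumerate}
If $q$ disjoint clopen sets are identified with one another by local maps, then
$\Sym(q)$ acts on their union by elements of $F$. By (V1), the even
permutations lie in $P$. An element that arises in this way from a $q$-cycle
will also be called a \emph{$q$-cycle}.

The following lemma is standard; the argument for (2) goes back to Cuntz
\cite{Cu}.

\begin{lemma}\label{l:move}
\begin{enumerate}
\item If $U$ and $U'$ are thick, there is a local map from $U$ onto a subset of
$U'$ whose complement in $U'$ is thick.
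\item The $\sim$-classes of thick sets form an abelian group under disjoint
union.
\item If $U\sim X$, then $P_U\cong P$.
\item If $U,U'\subset Z$ are thick and have thick complements in the clopen set
$Z$, then every local map from $U$ onto $U'$ extends to an element of $P_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), cut each $U\cap\C_i$ into two non-empty clopen sets, cut each
$U'\cap\C_i$ into three, and use vigour. By (1), the classes of thick sets form
a commutative semigroup in which $\alpha+\xi=\beta$ can always be solved for
$\xi$. This gives (2).

A local map $\theta$ from $X$ onto $U$ gives an isomorphism
$f\mapsto f^\theta$ from $F$ to $F_U$. Suppose that $f$ is supported in a thick
set $S$ with thick complement. By (2),
$X\smallsetminus S\sim X\smallsetminus S\theta$. So $\theta|_S$ extends to an
element of $F$, and $f^\theta$ is conjugate to $f$. By (V1) and (V2) it follows
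that $f^\theta\equiv f\pmod P$ for all $f\in F$. This proves (3), and with (1)
it shows that $F=PF_S$ for every thick set $S$.

For (4), use (2) to extend the given map to an element of $F_Z$, and then
multiply by a suitable element of $F_{Z\smallsetminus U'}$.
\end{proof}

A thick set will be called \emph{null} if its class is zero. By (1), every
thick set contains a null set with thick complement.

The complex in the next proof is of the kind used to prove homological
stability; compare \cite{SW}.

\begin{lemma}\label{l:triangle}
Let $C_1,C_2,C_3$ be disjoint thick subsets of a clopen set $Z$, and suppose
that their union has thick complement in $Z$. Then $P_Z$ is the amalgam of the
three groups $P_{Z\smallsetminus C_i}$ along their pairwise intersections.
\end{lemma}

\begin{proof}
Define a simplicial complex $K$ as follows. A vertex of type $i\in\{1,2,3\}$ is
a local map from $C_i$ into $Z$ whose image has thick complement in $Z$.
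Vertices of distinct types span a simplex if their images are disjoint and the
union of the images has thick complement in $Z$.

The three inclusions span a triangle. By Lemma \ref{l:move}(4), this triangle
is a strict fundamental domain for the action of $P_Z$ on $K$. The stabilisers
of its faces are the groups $P_{Z\smallsetminus C_i}$ and their intersections.
By \cite[II.12.21]{BH}, it is enough to prove that $K$ is simply connected.

Fix a finite set $\Xi\subset Z$ that meets every $\C_i$, and call a vertex
\emph{good} if its image misses $\Xi$. Lemma \ref{l:move}(1) has two
consequences.
\begin{enumerate}
\item[(i)] For each vertex $w$ there is a good vertex $w'$ of the same type
whose image is contained in that of $w$. The link of $w'$ contains the link of
$w$.
\item[(ii)] Given finitely many good vertices, there is a triangle $T$ with good
vertices whose images are disjoint from all of theirs. Any simplex on the given
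vertices is completed to a triangle by the vertices of $T$ of the remaining
types.
\end{enumerate}
No vertex is isolated, so (i) and (ii) show that $K$ is connected. The same
argument, with two types and with the image of $w$ removed from $Z$, shows that
the link of each vertex $w$ is connected.

It follows that replacing $w$ by $w'$ in an edge loop does not change its free
homotopy class, since the loop can be pushed into the link of $w$. So we need
only consider loops whose vertices are good. By (ii), such a loop can be pushed
into a single triangle $T$.
\end{proof}

We also need a version for products of the $2$-generation theorem of
\cite{BEH}. As in that theorem, both generators have finite order.

\begin{lemma}\label{l:gen}
Let $Y\subset Z$ be clopen sets with $Y$ and $Z\smallsetminus Y$ thick. Then
$P_Z=\<x,\zeta\>$, where $\zeta\in P_Y$ and the orders of $x$ and $\zeta$ are
finite, coprime, and prime to $6$.
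\end{lemma}

\begin{proof}
Each $G_i$ is simple and finitely generated, so it is generated by finitely
many $3$-cycles whose supports are proper subsets of $\C_i$. For any odd primes
$q$ and $q'$, such a $3$-cycle is the commutator of a $q$-cycle and a
$q'$-cycle, as one sees inside $\Alt(q+q'-1)$. So $P$ has a generating set
$s_1,\dots,s_d$ whose orders are distinct primes greater than $3$. Choose three
further primes $q,q',\ell>3$, all distinct, with $\ell>q+2d$.

Choose disjoint sets $B_1,\dots,B_\ell\subset Y$, each identified with $X$ by a
local map, and let $B$ be their union. In the resulting copy of $\Alt(\ell)$,
put $\zeta=(1,2,\dots,\ell)$ and $\eta=(1,2,\dots,q)$. The group
$\<\zeta,\eta\>$ is primitive and contains the $3$-cycle $\eta^{-1}\eta^\zeta$,
so it is $\Alt(\ell)$.

Let $U$ be the union of $B_1$ and a null subset of $B_2$. Then $U\sim X$, so we
may regard the $s_j$ as generators of $P_U$. Let $s_j'$ be a conjugate of $s_j$
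under $\Alt(\ell)$ that is supported in $B_{q+2j-1}\cup B_{q+2j}$. Let $\kappa$
be a $q'$-cycle that permutes $Z\smallsetminus B$ and $q'-1$ subsets of
$B_\ell$. Put
$$x=\eta\,\kappa\,s_1'\cdots s_d'.$$
The factors have disjoint supports and distinct prime orders, so each of them
is a power of $x$. Thus $\<x,\zeta\>$ contains $\Alt(\ell)$ and $P_U$. By (V3)
it contains $P_B$, and therefore also $\<P_B,P_{B\kappa}\>=P_Z$.
\end{proof}

\noindent{\bf Proof of Theorem \ref{t:main}.}
Using Lemma \ref{l:move}(1) repeatedly, choose disjoint thick sets
$Y,C_1,C_2,\dots$ with $Y\sim X$ and each $C_i$ null. Identifying the $C_i$ by
local maps gives an embedding of $\Sym(\N)$ in $F$. A null set is the disjoint
union of two null sets, so a transposition of the $C_i$ is an even permutation
of four null sets. Hence $\Sym(\N)\le P$.

For a finite set $J\subset\N$, let $P(J)$ be the subgroup of $P$ supported in
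$Y\cup\bigcup_{j\in J}C_j$. By Lemma \ref{l:move}(3), $P(J)\cong P$. Lemma
\ref{l:gen} gives $\zeta\in P(\emptyset)$ and $x_1$, satisfying (S1), with
$P(\{1\})=\<x_1,\zeta\>$. Put $x_i=x_1^{(1,i)}$. Then $\zeta^g=\zeta$ and
$x_i^g=x_{ig}$ for $g\in\Sym(\N)$, and (V3) gives
\begin{equation}\label{e:PJ}
P(J)=\<\zeta,\ x_j\ (j\in J)\>\qquad\text{for }J\ne\emptyset.
\end{equation}
In particular $\Pi_N\cong P$ for all $N$. Condition (S2) holds because $P$ is
finitely presented and $(1,2,3)$ has non-trivial image in each simple factor of
$\Pi_3$.

To prove (S3), let $\Delta(J)$ be the group with generators $\zeta$ and $x_j$
$(j\in J)$, subject to those relations of $P(J)$ that involve at most two
indices. We show by induction on $|J|\ge2$ that $\Delta(J)\to P(J)$ is an
isomorphism. This is clear if $|J|=2$. Otherwise, choose three elements of $J$.
For each of them, say $i$, induction gives a homomorphism
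$P(J\smallsetminus\{i\})\to\Delta(J)$ that respects the generators. By
\eqref{e:PJ}, these three maps agree on the pairwise intersections
$P(J\smallsetminus\{i,i'\})$. By Lemma \ref{l:triangle} they extend to a
homomorphism $P(J)\to\Delta(J)$, which is the required inverse.

Proposition \ref{p:three} now provides a perfect central extension of $P$ with
two generators and three relators. Its kernel is a quotient of $H_2P$, so
$d(H_2P)$ further relators give a presentation of $P$. The statement about
$G^n$ follows from \eqref{e:lower} and the K\"unneth formula, which gives
$d(H_2G^n)=n\,d(H_2G)$.
\qed

\begin{remark}\label{r:monotone}
Let $G$ be finitely presented, simple and vigorous. If $H_2G\ne0$, then Theorem
\ref{t:main} shows that $\rho(G^n)\le\rho(G^{n+1})$ for all $n$. If $H_2G=0$,
this inequality can fail only if $G^{n+1}$ is a two-relator group and $G^n$ is
not. A positive answer to Problem \ref{p:two} would rule that out.

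The relation module of a two-generator presentation of $P$ maps onto
$\Z^2\oplus H_2P$, with trivial action. So the presentations constructed above
have relation gap at most one.
\end{remark}

\section{Examples}

\subsection{Thompson-like groups}
Szymik and Wahl \cite{SW} proved that $V$ is acyclic. Their calculations also
show that $H_1$ and $H_2$ vanish for the Higman--Thompson groups $V_{d,r}$ with
$d$ even. Li \cite{Li} proved that the Brin--Thompson groups $sV$ are acyclic.
Palmer and Wu \cite{PW} proved the same for the twisted Brin--Thompson groups
of Belk and Zaremsky \cite{BZ}. All of these groups are simple and vigorous, so
Theorem \ref{t:main} gives the following.

\begin{corollary}\label{c:thompson}
Let $P$ be a direct product of finitely many groups, each of which is a
Higman--Thompson group $V_{d,r}$ with $d$ even, a Brin--Thompson group $sV$, or
a finitely presented twisted Brin--Thompson group. Then $P$ has a presentation
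with two generators and three relators.
\end{corollary}

\subsection{Embeddings in simple groups}
Hyperbolic groups \cite{BBMZ} and the groups ${\rm Aut}(F_r)$ \cite{BFHZ} embed
in finitely presented twisted Brin--Thompson groups. Corollary
\ref{c:thompson} adds a uniform bound to these instances of the Boone--Higman
conjecture.

\begin{corollary}\label{c:embed}
Every hyperbolic group, and every group ${\rm Aut}(F_r)$, embeds in a simple
group that has a presentation with two generators and three relators.
\end{corollary}

\subsection{Arbitrary superperfect groups}
Wreath products are a second source of pairwise systems.

\medskip
\noindent{\bf Proof of Theorem \ref{t:virtual}.}
Let $s_1,\dots,s_d$ generate $G$. Choose distinct primes
$q_0,\dots,q_{d+1}>3$ and a prime $\ell$ greater than their sum. Let
$Y,C_1,C_2,\dots$ be disjoint sets with $|Y|=\ell$ and $|C_i|=2$. For a finite
set $J\subset\N$ put $Y_J=Y\cup\bigcup_{j\in J}C_j$, and let
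$$\Pi(J)=G^{Y_J}\rtimes\Alt(Y_J).$$
The union $\Pi$ of these groups contains a copy of $\Sym(\N)$ that permutes the
pairs $C_i$.

Let $\zeta$ be an $\ell$-cycle on $Y$. Choose disjoint cycles
$\eta_0,\dots,\eta_{d+1}$ in $\Alt(Y\cup C_1)$, of lengths
$q_0,\dots,q_{d+1}$, such that $\eta_0$ runs in order through consecutive
points of $\zeta$ and $\eta_{d+1}$ moves both points of $C_1$. For
$1\le j\le d$, regard $s_j$ as an element of the factor $G$ indexed by some
point that $\eta_j$ moves. Put
$$x_1=\eta_0\,\eta_1^{s_1}\cdots\eta_d^{s_d}\,\eta_{d+1},
\qquad x_i=x_1^{(1,i)}.$$

Each factor of $x_1$ is a power of $x_1$. So $\<x_1,\zeta\>$ contains
$\<\zeta,\eta_0,\eta_{d+1}\>=\Alt(Y\cup C_1)$, and then the elements
$[\eta_j,s_j]$, whose non-trivial coordinates are $s_j$ and $s_j^{-1}$. Its
intersection with the base group therefore projects onto each factor $G$.
Taking commutators of two such elements that overlap in one coordinate, we see
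that it meets each factor in a normal subgroup containing all the $[s_i,s_j]$.
Since $G$ is perfect, $\<x_1,\zeta\>=\Pi(\{1\})$. It follows that
$\Pi_N=\Pi(\{1,\dots,N\})$. Condition (S1) is clear. The same commutator
argument shows that $\Pi_3$ is normally generated by any non-trivial even
permutation, so (S2) holds.

For (S3), let $J=\{1,\dots,N\}$ and fix distinct points $y_1,y_2,y_3\in Y$. The
group $\Pi(J)$ is generated by the $3$-cycles $z_\omega=(\omega,y_1,y_2)$, for
$\omega\in Y_J\smallsetminus\{y_1,y_2\}$, and the copy of $G$ indexed by $y_3$.
As $\Alt(Y_J)$ is $2$-transitive, $\Pi(J)$ is defined by the relations of $G$,
the relations \eqref{e:carm}, and
$$
[G,z_\omega]=1\quad(\omega\ne y_3),\qquad [G,G^{z_{y_3}}]=1.
$$
Each generator lies in some $\Pi(\{i\})$, each $\Pi(\{i\})$ is generated by the
generators that it contains, and each relation involves only generators from a
single $\Pi(\{i,j\})$. This proves (S3).

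By Proposition \ref{p:three}, for infinitely many $n=\ell+2N$ there is a
perfect central extension $\G$ of $G^n\rtimes\Alt(n)$ with two generators and
three relators. Since $H_1G^n=H_2G^n=0$, we have
$H_2(G^n\rtimes\Alt(n))=H_2\Alt(n)=\Z/2$, so the kernel of this extension is
finite. For the same reason the extension splits over $G^n$. Hence $G^n$ embeds
in $\G$ with finite index.
\qed

\end{document}
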